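# Saturated Order-of-Addition Designs with Efficiency Tending to One

Claude

*Autonomous unpublished manuscript*

*Abstract*: Pairwise models for an order-of-addition experiment with $m$ components have $p=m(m-1)/2+1$ parameters. The design using all $m!$ orders is optimal, and it is natural to ask how much efficiency per run must be given up when only about $p$ runs are available. We prove that, asymptotically, none need be. As $m\to\infty$, the largest $D$-efficiency of an $N$-run design tends to one, uniformly over all $N\ge p$, including the saturated case $N=p$. The same holds for the average variance of prediction when $N\ge(1+\varepsilon)p$. These results cover the pairwise order model and broad classes of tapered models, including those with harmonic and geometric tapers. By comparison, a saturated design chosen at random has limiting $D$-efficiency at most $1/e$.

## 1. Introduction

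The response in many chemical, pharmaceutical and scheduling experiments is affected by the sequence in which $m$ components are introduced; see Lin and Peng (2019) for a review. The standard model, due to Van Nostrand (1995), has an intercept and one parameter for each pair of components, and hence $p=m(m-1)/2+1$ parameters. Peng, Mukerjee and Lin (2019) allowed the effect of a pair to taper with the distance between its members. They proved that the full design of $m!$ runs is optimal for every taper, constructed optimal fractions for the untapered model, and asked for optimal or efficient designs with fewer runs.

One line of subsequent work concerns the order-of-addition orthogonal arrays of Voelkel (2019), which are exactly optimal without tapering; see Chen, Mukerjee and Lin (2020) and Schoen and Mee (2023). The 4-rankwise independent families of Tarui, Itoh and Takei (2003) are such arrays, with size $m^3$ times a power of $\log m$; see also Iurlano (2023). Georgiou, Evangelaras and Stylianou (2026) proved that an array with one added run is again optimal.

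A second line concerns designs with $p$ runs, the fewest that allow estimation of the model. These saturated, or minimal-point, designs were studied by Zhao, Lin and Liu (2021) and Wang and Mee (2022). Winker, Chen and Lin (2020) searched for them numerically for $m\le30$, with and without tapering. For general $m$, the strongest efficiency guarantees known to us near saturation come from rounding methods that apply to every linear model. They give $D$-efficiency $1/e$ at $N=p$ (Singh and Xie, 2018), and $A$-efficiency $(N-p+1)/N$ with $N$ runs (Nikolov, Singh and Tantipongpipat, 2018). Such guarantees approach one only when $N/p\to\infty$.

We show that no loss is unavoidable in the limit, even at $N=p$. The proof finds nearly $p$ nearly orthonormal vectors, arranged in blocks, such that every signed sum within a block approximates the model vector of an order. Hadamard matrices then supply the signs. The ingredients are Gauss sums, hypergraph matchings and expected characteristic polynomials, and their sources are indicated in § 4 and § 5. The proofs are collected in the appendix.

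## 2. Model formulation

A treatment $a$ is a permutation of the components $1,\ldots,m$, where $m\ge3$. A taper consists of known numbers $1=c_1\ge\cdots\ge c_{m-1}\ge0$. If $i$ and $j$ are $h$ positions apart in $a$, put $z_{ij}(a)=c_h$ when $i$ comes first, and $z_{ij}(a)=-c_h$ otherwise. In the model of Peng et al. (2019), the responses are uncorrelated with a common variance, and the mean response from $a$ is

$$\beta_0+\sum_{i<j}z_{ij}(a)\beta_{ij}=x(a)^T\beta. \tag{1}$$

Here $x(a)=(1,z(a)^T)^T$, the vector $z(a)$ has $q=m(m-1)/2$ elements, and $p=q+1$. The pairwise order model has $c_h=1$ for all $h$.

We let $m\to\infty$ and consider two classes of tapers.

*Short range.* The sequence $c_1,c_2,\ldots$ does not depend on $m$, and $\sum_hc_h^2<\infty$.

*Long range.* The $c_h$ may depend on $m$. For some constants $s_m>0$, the functions $t\mapsto c_{\lceil mt\rceil}/s_m$, with $c_m=0$, converge in $L^2(0,1)$ to a nonzero function $c^*$.

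The first class contains $c_h=c^{h-1}$ for $0<c<1$, and $c_h=h^{-\theta}$ for $\theta>1/2$. The second contains the pairwise order model, $c_h=h^{-\theta}$ for $0<\theta<1/2$, and $c_h=1-(h-1)/m$. Together they include every specific taper considered by Peng et al. (2019).

A design $d$ is a list of $N$ treatments. Its moment matrix $M(d)$ is the average of $x(a)x(a)^T$ over the list. Write $M_0$ for the moment matrix of the full design, which is nonsingular, as seen in § 4. Define

$$D\text{-eff}(d)=\left\{\frac{\det M(d)}{\det M_0}\right\}^{1/p},\quad 
I\text{-eff}(d)=\frac{p}{\operatorname{tr}\{M(d)^{-1}M_0\}},\quad 
A\text{-eff}(d)=\frac{\operatorname{tr}(M_0^{-1})}{\operatorname{tr}\{M(d)^{-1}\}}, \tag{2}$$

with value zero when $M(d)$ is singular. The $I$-criterion measures the variance of the fitted response, averaged over all treatments. Each efficiency in (2) is at most one.

## 3. Asymptotic efficiency at every run size

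Let $e_D(m,N)$, $e_I(m,N)$ and $e_A(m,N)$ be the maxima of the efficiencies in (2) over designs with $N$ runs. All three vanish for $N<p$. Our main result is as follows.

**Theorem 1**. *Suppose the taper has short range or long range.*

(a) *We have*
$$\lim_{m\to\infty}\ \inf_{N\ge p}e_D(m,N)=1.$$
*In particular, there are saturated designs whose $D$-efficiency tends to one.*

(b) *For every $\varepsilon>0$,*
$$\lim_{m\to\infty}\ \inf_{N\ge(1+\varepsilon)p}e_I(m,N)=1.$$
*Under the pairwise order model, the same is true of $e_A(m,N)$.*

Some consequences are worth recording.

(i) The range of run sizes in (a) cannot be enlarged. Letting $\varepsilon$ tend slowly to zero in (b) shows that $\{1+o(1)\}m^2/2$ runs are necessary and sufficient for $I$-efficiency tending to one.

(ii) Random selection falls well short. For $N$ independent uniform treatments, Lemma A.3 gives
$$E\{\det M(d)\}=N^{-p}N(N-1)\cdots(N-p+1)\det M_0.$$
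By Markov's inequality, with probability tending to one, the $D$-efficiency is at most $1/e+o(1)$ for $N=p$, and at most $2/e+o(1)$ for $N=2p$.

(iii) Under the pairwise order model, the limit for saturated designs is never attained. Efficiency one requires $M(d)=M_0$. As $M_0$ has elements equal to $1/3$, the run size must then be divisible by three, and $p$ never is.

(iv) Georgiou et al. (2026) note that the full design is an unattainable benchmark at most run sizes. Theorem 1 shows that, for the $D$-criterion, this benchmark is asymptotically sharp at every $N\ge p$.

## 4. Eigen-analysis and the sign property

Identify $y\in\mathbb R^q$ with an antisymmetric array, so that $y_{ji}=-y_{ij}$ and $|y|^2=\sum_{i<j}y_{ij}^2$. Let $y_{i+}=\sum_jy_{ij}$. The orthogonal projection on the arrays with zero row sums is given by

$$(\Pi y)_{ij}=y_{ij}-(y_{i+}-y_{j+})/m. \tag{3}$$

It has rank $q_0=q-m+1$, so $q_0/p\to1$. The length $\rho=|\Pi z(a)|$ does not depend on $a$.

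Theorem 2 of Peng et al. (2019) states that $M_0=\operatorname{diag}(1,\Sigma)$ where, in the present notation,
$$(\Sigma y)_{ij}=(b_0-2b_1)y_{ij}+b_1(y_{i+}-y_{j+})$$
for constants $b_0,b_1$ determined by the taper. Thus $\Sigma$ is scalar on the range of $\Pi$ and on its orthogonal complement. Taking traces, the two eigenvalues are

$$\lambda=\rho^2/q_0,\qquad |z(a)-\Pi z(a)|^2/(m-1). \tag{4}$$

The first is positive because $\Pi z(a)=0$ would force $c_2=2c_1$. The second is positive because the first component of $a$ has a positive row sum.

For vectors $y_1,\ldots,y_n$, let $\sigma_1^2,\ldots,\sigma_n^2$ be the eigenvalues of their Gram matrix, with $\sigma_i\ge0$. Their departure from orthonormality will be measured by the *defect*

$$\Delta(y_1,\ldots,y_n)=\Big\{n^{-1}\sum_i(\sigma_i-1)^2\Big\}^{1/2}.$$

Say that a taper has the *sign property* if, for every $\delta>0$ and all sufficiently large $m$, there are integers $B,T$ with $T\ge1/\delta$ and $BT\ge(1-\delta)q$, and vectors $y_{bt}\in\mathbb R^q$ $(b\le B,\ t\le T)$, satisfying the following.

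(S1) The $BT$ vectors $T^{1/2}y_{bt}/\rho$ have defect at most $\delta$.

(S2) For every $b$ and all signs $\epsilon_1,\ldots,\epsilon_T$, some treatment $a$ satisfies
$$\Big|\Pi\Big\{z(a)-\sum_t\epsilon_ty_{bt}\Big\}\Big|\le\delta\rho.$$

We call the $y_{bt}$ *atoms*. The atoms with a common $b$ form a *block*.

**Theorem 2**. *The conclusions of Theorem 1 hold for every taper with the sign property.*

The proof takes the signs for each block from $T$ columns of a Hadamard matrix. This controls all but $o(p)$ eigenvalues of the moment matrix. The others are repaired by adding runs, using an expected characteristic polynomial as in Marcus, Spielman and Srivastava (2015); see Lau, Wang and Zhou (2024) for that technique in design theory.

## 5. Construction of the atoms

Theorem 1 follows on combining Theorem 2 with the next result.

**Theorem 3**. *Every taper of short range or long range has the sign property.*

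Under a short-range taper, a treatment can be cut into long segments with little effect on its model vector. Reversing a segment changes the sign of its contribution, which gives (S2). The work lies in finding nearly orthonormal systems of segments, despite the unequal weights $c_h$.

Under a long-range taper, the signs come from folding the order about its midpoint, as in the shelf shuffle studied by Diaconis, Fulman and Holmes (2013). For illustration, take $m=4$ and $c_h=1$. Put components 1 and 2 at the ends and components 3 and 4 in the middle. With pairs listed as $12,13,14,23,24,34$, the treatments $1342,1432,2341,2431$ have model vectors

$$\epsilon_1(1,1,1,-1,-1,0)^T+\epsilon_2(0,0,0,0,0,1)^T,\qquad \epsilon_1,\epsilon_2=\pm1.$$

In general, once the distances of the components from the midpoint are fixed, $z(a)$ is linear in the signs recording their sides. The resulting vectors have unequal lengths, as in the example, and those from different choices of distances are correlated. Moreover, each pair of components is reached from both of its members, which could waste a factor of two in the run size. The construction in the appendix removes these three obstacles.

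An auxiliary step, Lemma A.7, levels Fourier coefficients by quadratic phases and then packs the frequencies by a hypergraph matching. That strategy is borrowed from the recent work on flat Littlewood polynomials (OpenAI, 2026), and its use of disjoint spectra goes back to McFarland (1973). We claim no novelty for these principles, and prove the version needed here.

## 6. Discussion

Theorem 1 determines the limiting efficiency, but the proof gives no useful rate. Its auxiliary constants are very large, and it does not replace computer search for practical values of $m$. The rate at which $e_D(m,p)$ approaches one remains to be found.

Our designs are not exactly optimal. We do not know whether order-of-addition orthogonal arrays with $\{1+o(1)\}p$ runs exist, or whether Theorem 1(b) extends to $N=p$. The designs also depend on the taper, and the boundary case $c_h=h^{-1/2}$ lies in neither of our classes. Finally, models with interactions between pairwise order factors need a further idea, because their regressors are not linear in the signs of § 5.

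## Appendix

We use the prime number theorem freely. Together with its version for progressions and Paley's Hadamard matrices of order $\ell+1$, for primes $\ell\equiv3\pmod 4$, it has the following consequence. For fixed $\delta>0$, the numbers of primes and of Hadamard orders in $[x,(1+\delta)x]$ tend to infinity with $x$. We write $[n]=\{1,\ldots,n\}$.

### Proof of Theorem 2

**Lemma A.1**. (a) *Replacing $y_i$ by $y_i'$, $i\in[n]$, changes the defect by at most $(n^{-1}\sum_i|y_i-y_i'|^2)^{1/2}$.*

(b) *The defect of a union of mutually orthogonal families is at most the largest of their defects.*

(c) *Multiplying a family of defect $\Delta$ by $s>0$ gives defect at most $s\Delta+|s-1|$.*

(d) *A family of $n$ vectors with defect $\Delta$ spans at least $n(1-\Delta^2)$ dimensions.*

*Proof.* Part (a) is the inequality of Mirsky (1960): the Euclidean distance between the ordered singular values of two real or complex matrices is at most their Frobenius distance. The other parts follow from the definition. □

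Put $\tilde x(a)=M_0^{-1/2}x(a)$, and let $K(d)$ be the sum of $\tilde x(a)\tilde x(a)^T$ over the runs of $d$. Then

$$D\text{-eff}(d)=\{\det K(d)\}^{1/p}/N,\qquad I\text{-eff}(d)=p/[N\operatorname{tr}\{K(d)^{-1}\}]. \tag{A.1}$$

**Lemma A.2**. *Assume the sign property and fix $\gamma\ge1$. There are designs with $N_1\sim\gamma p$ runs such that $K(d)$ has $p-r$ eigenvalues at least $A$, where $r=o(p)$ and $A\sim\gamma p$.*

*Proof.* Let $\delta\to0$ slowly with $m$. Then $T\to\infty$, and $BT\sim p$ by Lemma A.1(d). Take $T$ columns of a Hadamard matrix of order $n\ge T$, with $n/T\to\gamma$. For each block and each of the $n$ rows, select a treatment by (S2). This gives $N_1=Bn\sim\gamma p$ runs.

Let $Z$ have the vectors $z(a)^T$ of these runs as its rows, and let $Y$ have the atoms as its rows. Then
$$Z\Pi=SY-SY(I-\Pi)+E,$$
where $S$ is block diagonal, $S^TS=nI$, and $E$ has squared Frobenius norm at most $\delta^2\rho^2N_1$.

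By (S1), $SY$ has $p-o(p)$ singular values at least $\{1-o(1)\}\rho\gamma^{1/2}$. The second term has rank at most $m-1$, and $E$ has at most $\delta N_1$ singular values exceeding $\delta^{1/2}\rho$. By Weyl's inequalities, $Z\Pi$ also has $p-o(p)$ singular values at least $\{1-o(1)\}\rho\gamma^{1/2}$.

By (4), the rows of $\lambda^{-1/2}Z\Pi$ are the images of the $\tilde x(a)$ under an orthogonal projection. Projection cannot increase singular values, and $\rho^2/\lambda=q_0\sim p$. □

**Lemma A.3**. *Let $K$ be nonnegative definite. Obtain $K^+$ by adding $\tilde x(a)\tilde x(a)^T$ for $k$ independent uniform treatments. Then*
$$f(t):=E\{\det(tI+K^+)\}=(1+\partial/\partial t)^k\det(tI+K).$$
*Some outcome has $\det K^+\ge f(0)$. If $f(0)>0$, some outcome has $\operatorname{tr}\{(K^+)^{-1}\}\le f'(0)/f(0)$.*

*Proof.* Since $E(\tilde x\tilde x^T)=I$, we have $E\{\det(C+\tilde x\tilde x^T)\}=\det C+\operatorname{tr}(\operatorname{adj}C)$. Iteration gives the formula, and the determinant assertion follows.

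Next, $f'(0)=E\{\operatorname{tr}(\operatorname{adj}K^+)\}$. This trace is nonnegative, and equals $\det(K^+)\operatorname{tr}\{(K^+)^{-1}\}$ for nonsingular $K^+$. So $f'(0)/f(0)$ is at least a weighted average of $\operatorname{tr}\{(K^+)^{-1}\}$. □

To prove Theorem 2, it is enough to treat sequences along which $N/p\to\gamma\in[1,\infty]$. If $\gamma=\infty$, apply Lemma A.3 with $K=0$ and $k=N$. It gives $f(0)=N!/(N-p)!$ and $f'(0)/f(0)=p/(N-p+1)$. By (A.1), both $e_D$ and $e_I$ are at least $(N-p+1)/N\to1$. From now on, let $\gamma<\infty$.

*Part (a).* The design of Lemma A.2 has $K(d)\ge AP$ for an orthogonal projection $P$ of rank $p-r$. Apply Lemma A.3 to $AP$, with $k=r$. We obtain a design with $N_1+r$ runs whose matrix $K$ has determinant at least
$$r!A^{p-r}=(\gamma p)^pe^{o(p)}.$$
If $N_1+r\le N$, add arbitrary runs. Otherwise $s=N_1+r-N=o(p)$ runs must be deleted. By the Cauchy–Binet formula, a design with $j>p$ runs has a run whose deletion retains at least a fraction $(j-p)/j$ of the determinant. Since $N\ge p$, the $s$ deletions can retain at least the fraction
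$$\prod_{i=1}^s\frac{N-p+i}{N+i}\ge\binom{p+s}{s}^{-1}=e^{-o(p)}.$$
Now (A.1) gives (a).

*Part (b).* Here $\gamma>1$. Apply Lemma A.2 with a fixed $\gamma'\in[1,\gamma)$ in place of $\gamma$. Then apply Lemma A.3 to $AP$ with $k=N-N_1\sim(\gamma-\gamma')p$.

The $j$th derivative of $t^r(t+A)^{p-r}$ at zero is $v_j=j!\binom{p-r}{j-r}A^{p-j}$ for $r\le j\le p$, and is zero otherwise. Hence
$$f(0)=\sum_j\binom kjv_j>0,\qquad f'(0)=\sum_j\binom kjv_{j+1}.$$
Choose integers $j_0>r$ with $r/j_0\to0$ and $j_0/p\to0$. For $j\ge j_0$,
$$v_{j+1}\le\frac{(j+1)p}{(j+1-r)A}\,v_j=\{1/\gamma'+o(1)\}v_j.$$
For $j<j_0$,
$$\binom kj=\frac{j+1}{k-j}\binom k{j+1}=o(1)\binom k{j+1}.$$
Both estimates are uniform in $j$, so $f'(0)/f(0)\le1/\gamma'+o(1)$. By (A.1), $e_I\ge\gamma'/\gamma-o(1)$. Now let $\gamma'\uparrow\gamma$.

Under the pairwise order model, $b_0=1$ and $b_1=1/3$, so the smallest eigenvalue of $M_0$ is $1/3$, with multiplicity $q_0$. Therefore $A\text{-eff}(d)\ge(q_0/p)\,I\text{-eff}(d)$ for every $d$, which gives the last assertion. □

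### Proof of Theorem 3

Fix $\delta>0$. Call a quantity *small* if it is bounded by a function of $\delta$ that tends to zero with $\delta$, independently of the auxiliary parameters chosen below. Write $x\approx y$ if $|x/y-1|$ is small. As $\delta$ is arbitrary, it suffices to obtain the sign property with small errors in place of $\delta$.

We need the matching theorem of Frankl and Rödl (1985) and Pippenger, in the following form; see Kahn (1996).

**Lemma A.4**. *For every positive integer $k$ and every $\delta>0$, there is $\eta>0$ with the following property. Let $E$ be a random $k$-subset of a finite set $\Omega$. Suppose that $\operatorname{pr}(v\in E)=k/|\Omega|$ for every $v$, and $\operatorname{pr}(v'\in E\mid v\in E)\le\eta$ whenever $v\ne v'$. Then some pairwise disjoint possible values of $E$ cover at least $(1-\delta)|\Omega|$ points.*

**Lemma A.5**. *Let $\Gamma$ be a finite abelian group with $r$ generators and squarefree exponent $Q>1$. Let $F$ be a nonempty set of characters of order $Q$. Suppose that $F$ is a union of orbits under a group of units modulo $Q$, and that characters in different orbits generate different cyclic groups. For $s\ge s_0(|F|,r,\delta)$, put*
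$$G=\mathbb Z_Q^s,\qquad \tau=\lfloor(1-\delta)|G|/|F|\rfloor.$$
*Then $\tau|F|\approx|G|$, and there are surjective homomorphisms $\xi_1,\ldots,\xi_\tau:G\to\Gamma$ such that the characters $\chi\circ\xi_t$ $(\chi\in F,\ t\in[\tau])$ are all distinct.*

*Proof.* Choose uniformly an injective homomorphism between the character groups, $\hat\Gamma\to\hat G$. Its components at the primes dividing $Q$ are independent uniform injective linear maps. Let $\Omega$ be the set of orbits of elements of order $Q$ in $\hat G$, and let $E$ be the set of orbits in the image of $F$. These orbits have equal size, and each member of $\Omega$ is equally likely to lie in $E$.

Two characters in different orbits of $F$ are linearly independent at some prime $\ell\mid Q$. Given the image of the first, the image of the second therefore lies in a prescribed orbit with probability at most
$$(\ell-1)/(\ell^s-\ell)\le1/(2^{s-1}-1).$$
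Thus the conditional probabilities in Lemma A.4 are at most $|F|/(2^{s-1}-1)$. Also, the proportion of $\hat G$ having order less than $Q$ is at most $\sum_{n\ge2}n^{-s}$. Both bounds tend to zero independently of $Q$. Apply Lemma A.4 with $\delta/2$, retain $\tau$ of the injections, and take their duals. □

#### Short-range tapers

For a sequence of $R$ distinct vertices, define its *path vector* to be the antisymmetric array having entry $c_h$ from each term to the term $h$ places later, and zero on pairs not contained in the sequence. Its squared length is
$$\kappa_R=\sum_{h<R}(R-h)c_h^2.$$
A *$\tau$-system* is a collection of $\tau$ vertex-disjoint sequences of this kind, and its vector is the sum of their path vectors.

**Lemma A.6**. *For every $R\ge2$, there are an integer $\tau$, a graph $H$, and a family of $\approx|E(H)|$ $\tau$-systems with the following properties. Their vectors are supported on the edges of $H$, and have small defect after division by $(\tau\kappa_R)^{1/2}$.*

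*Proof.* Let $e=ij$ range over the pairs $i<j$ in $[R]$ with $c_e:=c_{j-i}>0$. Choose distinct primes $n_e$ such that $\sum_e1/n_e\le\delta$ and the numbers $n_ec_e^2$ agree within a factor $1+\delta$. Put $Q=\prod_en_e$ and
$$\Gamma=\{x\in\mathbb Z_Q^R:\ x_i\equiv x_j\pmod{n_{ij}}\text{ for every }e=ij\}.$$
By the Chinese remainder theorem, the image $\Gamma_e$ of $\Gamma$ under $x\mapsto(x_i,x_j)$ has order $Q^2/n_e$.

Let $H_0$ have vertex set $[R]\times\mathbb Z_Q$, with an edge directed from $(i,u)$ to $(j,v)$ whenever $(u,v)\in\Gamma_{ij}$. For $x\in\Gamma$, let $\Phi(x)$ be the path vector of $(1,x_1),\ldots,(R,x_R)$. Regard the characters of $\Gamma_e$ as a subgroup $A_e$ of $\hat\Gamma$. Fourier inversion on each $\Gamma_e$ gives

$$\Phi(x)=\sum_e\sum_{\chi\in A_e}a_e\chi(x)u_{e,\chi},\qquad a_e^2=c_e^2n_e/Q^2, \tag{A.2}$$

where the $u_{e,\chi}$ form an orthonormal basis of $\mathbb C^{E(H_0)}$. The $a_e^2$ are nearly equal, so $a_e^2\approx\kappa_R/|E(H_0)|$.

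At the prime $n_f$, the group $A_e$ has dimension one if $f=e$, and two otherwise. Hence, for $f\ne e$, at most a proportion $1/n_f$ of $A_e$ lies in $A_f$. Also, at most a proportion $\sum_f1/n_f$ of $A_e$ has order less than $Q$.

Let $F$ consist of the characters of order $Q$ lying in exactly one $A_e$. It is invariant under all units, and $|F|\approx|E(H_0)|$. Omitting the characters outside $F$ from (A.2) changes $\Phi(x)$ by a vector of squared length at most $2\delta\kappa_R$.

Apply Lemma A.5, and let $H$ consist of $\tau$ disjoint copies of $H_0$. Each $g\in G$ gives a $\tau$-system with vector
$$(\Phi(\xi_1g),\ldots,\Phi(\xi_\tau g)).$$
After the omission just described, the matrix with these rows has orthogonal columns in the basis of (A.2), because the $\chi\circ\xi_t$ are distinct. On division by $(\tau\kappa_R)^{1/2}$, it has $\tau|F|\approx|G|$ nonzero singular values, with squares
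$$|G|a_e^2/(\tau\kappa_R)\approx1.$$
Lemma A.1(a) finishes the proof, since $|G|\approx|E(H)|$. □

We can now establish the sign property in the short-range case. Put $C=\sum_{h\ge1}c_h^2$. Then $|z(a)|^2\sim mC$. Square summability and the Cauchy–Schwarz inequality give $|z_{i+}(a)|\le\sum_{h<m}c_h=o(m^{1/2})$. By (3),
$$\rho^2=|z(a)|^2-m^{-1}\sum_iz_{i+}(a)^2\sim mC.$$
Choose $R$ with $\kappa_R/R\approx C$, and take $\tau$ and $H$ from Lemma A.6.

A uniformly random copy of $H$ in the complete graph on $[L]$ satisfies the hypotheses of Lemma A.4, with the edges as points and $\eta=O(1/L)$. So, for a sufficiently large fixed $L$, edge-disjoint copies cover all but a proportion $\delta$ of the edges. They provide a family $\mathcal F$ of $\approx L^2/2$ systems on $[L]$, whose normalized vectors have small defect. We may also assume that $k=\lfloor L/(\tau R)\rfloor$ satisfies $k\tau R\approx L$.

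Let $n$ be the largest prime at most $m/L$, and label $Ln$ of the components by $[L]\times\mathbb Z_n$. For large $m$, any two of the sets
$$\{(g,u+bg):g\in[L]\},\qquad u,b\in\mathbb Z_n, \tag{A.3}$$
share at most one component. Retain as many slopes $b$ as possible, subject to their number being a multiple of $k\cdot L!$. Assign a permutation $\pi_b$ of $[L]$ to each retained slope, using all permutations equally often.

Place a copy of $\pi_b\mathcal F$ on every set (A.3) of slope $b$, and take the vectors of all these systems as atoms. There are $\approx n^2L^2/2\approx q$ of them. By Lemma A.1(b), their normalized versions have small defect.

To form blocks, fix a system in $\mathcal F$ with vertex set $S$. Choose permutations $\omega_1,\ldots,\omega_k$ carrying $S$ to disjoint sets. The $k$-tuples $(\pi\omega_1,\ldots,\pi\omega_k)$, as $\pi$ varies, use every permutation exactly $k$ times. The retained slopes can therefore be divided into $k$-sets within which the sets $\pi_bS$ are disjoint.

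For one such $k$-set, the copies of our system over all $u\in\mathbb Z_n$ are vertex-disjoint. Let their $T=kn$ atoms form a block. Then $T\to\infty$ and
$$T\tau\kappa_R\approx mC\approx\rho^2,$$
so (S1) holds with a small error.

Given signs for a block, reverse the sequences of every atom with a negative sign. Concatenate all the sequences and append the unused components, obtaining a treatment $a$. The signed sum of the atoms agrees with $z(a)$ on pairs within a sequence, and vanishes elsewhere. Its squared distance from $z(a)$ is therefore $|z(a)|^2-T\tau\kappa_R$, a small multiple of $\rho^2$. This proves (S2).

#### Long-range tapers

**Lemma A.7**. *Let $v\in\mathbb R^J$ satisfy $\sum_jv_j=0$ and $\sum_jv_j^2=J$, and let $\delta>0$. For all large $n$, there is an $n\times n$ array $(h_{ik})$ with entries in $[J]$ such that every symbol has relative frequency within $\delta$ of $1/J$ in every row, and the rows of $(n^{-1/2}v_{h_{ik}})$ have defect at most $\delta$.*

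*Proof.* Again it suffices to obtain small errors. Write $\mathrm e(t)=\exp(2\pi\mathrm it)$.

*Step 1: a trigonometric approximation.* Divide the real line into $J$ intervals of equal standard normal probability. Let $j(t)$ be the index of the interval containing $t$, and put $f(t)=v_{j(t)}$. Choose a polynomial $P$ within $\delta$ of $f$ in $L^2$ of the normal distribution. For uniform $\theta\in(\mathbb R/\mathbb Z)^D$, put
$$S(\theta)=\sum_{i=1}^D\zeta_i,\qquad \zeta_i=(2/D)^{1/2}\cos(2\pi\theta_i).$$
As $D\to\infty$, $S$ is asymptotically standard normal, with bounded moments of every order. So, for large $D$, $j(S)$ is nearly uniform, and both $\|f(S)-P(S)\|_2$ and $|E\{P(S)\}|$ are small.

For each $i$, Taylor's formula gives
$$P(S)=P(S-\zeta_i)+\zeta_iP'(S-\zeta_i)+R_i,\qquad \|R_i\|_2=O(1/D).$$
The first two terms involve only frequencies whose $i$th coordinate is $0$ or $\pm1$. Summing over $i$, the squared Fourier coefficients of $P(S)$ outside $\{-1,0,1\}^D$ have total $O(1/D)$. Discard these and the constant term.

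For a large fixed $D$, we obtain a real trigonometric polynomial $g$ with $\|f(S)-g\|_2$ small, and hence $\|g\|_2\approx1$. Its nonzero coefficients occur at frequencies $\pm k_1,\ldots,\pm k_r\in\{-1,0,1\}^D\setminus\{0\}$, where no two of the $k_l$ are parallel.

*Step 2: levelling the coefficients.* Choose $u_l\in\mathbb Z^D$ with $k_l^Tu_l=0$ and $k_{l'}^Tu_l\ne0$ for $l'\ne l$. Choose distinct odd primes $n_l$, exceeding all $|k_{l'}^Tu_{l''}|$, such that the numbers $n_l|\hat g(k_l)|^2$ agree within a factor $1+\delta$. For a further prime $\ell$, put
$$Q=\ell\prod_ln_l,\qquad \Gamma=\mathbb Z_Q^D\times\prod_l\mathbb Z_{n_l},\qquad 
\Theta(x,y)=\frac xQ+\sum_l\frac{u_ly_l^2}{n_l}\pmod1.$$
On $\Gamma$, the variable $\Theta$ is uniform on the grid of mesh $1/Q$. The level sets of $S$ have measure zero. Hence, for all large $\ell$, $j\{S(\Theta)\}$ is nearly uniform and $\|f\{S(\Theta)\}-g(\Theta)\|_2$ is small.

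For an odd prime $n$ and $b\not\equiv0\pmod n$, every Fourier coefficient of $\mathrm e(by^2/n)$ on $\mathbb Z_n$ has modulus $n^{-1/2}$. It follows that the Fourier support of $g(\Theta)$ is
$$F=\{(\pm k_l,\eta):\ l\in[r],\ \eta_l=0\},$$
where $\eta$ ranges over $\prod_l\mathbb Z_{n_l}$. The coefficient at $(\pm k_l,\eta)$ has squared modulus $|\hat g(k_l)|^2n_l/\prod_{l'}n_{l'}$. These numbers are nearly equal, so by Parseval's identity each is $\approx1/|F|$.

Every member of $F$ has order $Q$. Two members generate the same cyclic group only if they agree up to sign, as is seen from a coordinate of $k_l$ equal to $\pm1$. Thus Lemma A.5 applies with the units $\pm1$. Moreover, $\Gamma$ has $D+1$ generators and $|F|$ is independent of $\ell$, so $s$ can be fixed independently of $\ell$.

*Step 3: the array.* Index rows and columns by the group $G\times\mathbb Z_\tau$, of order $n_0=|G|\tau$. Where the column index minus the row index is $(x,t)$, place the symbol $j[S\{\Theta(\xi_tx)\}]$. Since each $\xi_t$ is surjective, every row has nearly uniform frequencies.

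By Lemma A.1(a), it is enough to bound the defect with the entries replaced by $g\{\Theta(\xi_tx)\}$. The resulting matrix is diagonalized by the characters of $G\times\mathbb Z_\tau$. Consider a character whose first component is $\chi\circ\xi_t$, with $\chi\in F$. Only that one value of $t$ contributes to its Fourier coefficient, whose modulus is therefore $\approx\tau^{-1}|F|^{-1/2}$. The corresponding singular value, after division of the matrix by $n_0^{1/2}$, is
$$\approx\{|G|/(\tau|F|)\}^{1/2}\approx1.$$
Such characters form a proportion $\tau|F|/|G|\approx1$ of all characters, and the remaining singular values vanish. So the defect is small.

As $\ell$ runs through the primes, successive values of $n_0$ have ratio tending to one. For general $n$, take $n_0\ge n$ with $n_0/n\to1$, and delete $n_0-n$ rows and columns. The entries are bounded, so this increases the errors by $o(1)$. □

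The rest of the proof has five steps.

*Step 1: folding.* The sign property is unaffected by scaling the $c_h$, so divide them by $s_m$. Regard the array $z(12\ldots m)$ as a step function on $(0,1)^2$. It converges in $L^2$ to
$$\mathcal K(x,x')=\operatorname{sgn}(x'-x)\,c^*(|x'-x|).$$
This is immediate if $c_h=c^*(h/m)$ with $c^*$ continuous on $[0,1]$. It follows in general by approximation, since each kernel has squared norm at most twice that of the function generating it.

By (3), the step function of $\Pi z$ converges to
$$\mathcal K^\circ(x,x')=\mathcal K(x,x')-\bar{\mathcal K}(x)+\bar{\mathcal K}(x'),$$
where $\bar{\mathcal K}$ is the row mean. If $\mathcal K^\circ=0$, then $c^*(u)+c^*(v)=c^*(u+v)$ for almost all $u,v>0$ with $u+v<1$. This is impossible for a nonzero, nonnegative, nonincreasing $c^*$. We may thus rescale so that $\|\mathcal K^\circ\|_2=1$, and then $\rho^2\sim m^2/2$.

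The kernel $\mathcal K^\circ$ changes sign both on interchanging its arguments and on reflecting them about $1/2$. Consequently, for signs $\epsilon,\epsilon'$ and $t,t'\in(0,1)$,

$$\mathcal K^\circ\Big(\frac{1+\epsilon t}2,\frac{1+\epsilon't'}2\Big)=\epsilon\,\alpha(t,t')-\epsilon'\alpha(t',t), \tag{A.4}$$

where $\alpha(t,t')$ is the average of the left side over $\epsilon'$ at $\epsilon=1$. We have $\int\alpha(t,t')\,dt'=0$ and $\|\alpha\|_2^2=1/2$.

Choose a power of two $J$ and a $J\times J$ matrix $(\alpha_{jk})$ whose step function is within $\delta$ of $\alpha$ in $L^2$, and whose rows are nonzero and sum to zero. Cell averages, slightly perturbed if necessary, will do. Put $\mu_j^2=J^{-1}\sum_k\alpha_{jk}^2$. Then $J^{-1}\sum_j\mu_j^2\approx1/2$.

*Step 2: bundles.* Let $U$ be a large binary vector space, with $|U|\ge\max(J,1/\delta)$. Let $L\ge L_0$, where $L_0$ is large in terms of $\delta$, $(\alpha_{jk})$ and $U$. Put $n=(L-1)|U|$.

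Call a map $U\to[J]$ *balanced* if its fibres have equal size. A *base* is an $L$-tuple $h=(h_1,\ldots,h_L)$ of balanced maps. For $(g,u)\in[L]\times U$, define
$$\psi(h;g,u)=\big(\alpha_{h_g(u),\,h_{g'}(u')}:\ g'\ne g,\ u'\in U\big)\in\mathbb R^n.$$
A *bundle of type $j$ at $(g,u)$* is a list of $n$ bases, all with $h_g(u)=j$, for which the vectors $\psi(h;g,u)/(\mu_jn^{1/2})$ have defect at most $\delta$.

We claim that some multiset $\mathcal H_0$, containing all bases equally often, can be partitioned into bundles at every $(g,u)$. The partition may depend on $(g,u)$.

Apply Lemma A.7 to $(\alpha_{jk}/\mu_j)_{k\in[J]}$ with tolerance $\delta'$, and split the columns at random into $L-1$ sets of size $|U|$. Within any row and set, the frequency of a symbol has expected distance at most $\delta'+|U|^{-1/2}$ from $1/J$. So, for some split, changing a proportion at most $J(\delta'+|U|^{-1/2})$ of the entries makes every row balanced on every set. Choose $\delta'$ small enough and $U$ large enough, in terms of $\delta$ and $(\alpha_{jk})$, and then choose $L_0$. By Lemma A.1(a), the defect after these changes is at most $\delta$.

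Adjoining to all the rows one balanced map $h_g$ with $h_g(u)=j$ gives a bundle. Now let $h_g$ range over all balanced maps, using the array for $j=h_g(u)$, and apply all $(|U|!)^{L-1}$ permutations within the column sets. The resulting bundles contain every base equally often, with a multiplicity independent of $(g,u)$. This proves the claim. Each type accounts for a proportion $1/J$ of the bundles.

*Step 3: atoms.* Choose Hadamard matrices $H_j$, of orders $\nu_j$, such that the numbers $\nu_j\mu_j^2$ agree within a factor $1+\delta$. Let $V$ be a binary vector space with $|V|\ge\max_j\nu_j/\delta$. For each $j$, choose $r_j=\lfloor|V|/\nu_j\rfloor$ disjoint cells of size $\nu_j$ in $V$. Index the columns of $H_j$ by the points of each such cell.

Let $W$ be another binary vector space, and let $\mathcal H$ consist of as many copies of $\mathcal H_0$ as possible subject to
$$\sum_j\big\lceil|\mathcal H|/(Jn\nu_j)\big\rceil\le|W|-1.$$
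Take $|W|\ge1/\delta$ so large that

$$|\mathcal H|\sum_j(Jn\nu_j)^{-1}\approx|W|. \tag{A.5}$$

At each $(g,u)$, there are $|\mathcal H|/(Jn)$ bundles of type $j$. We can therefore give them distinct labels $(\omega,l)$, where $\omega$ is a nontrivial character of $W$ and $l\in[\nu_j]$, with different types using different characters.

Divide $L2^s$ of the components into $L$ groups, each identified with $X=\mathbb F_2^s$. Here $s$ is chosen so that $L=\lfloor m/2^s\rfloor$ lies in $[L_0,2L_0)$. Only finitely many $L$ occur, so all the preceding choices stay bounded as $m\to\infty$.

A *chart* is a choice of a surjective linear map $X\to U\times V\times W$ for each group. It assigns coordinates $(u_i,v_i,w_i)$ to each component $i$ in a group. For functions $\phi,\psi$ on the components, write $(\phi\wedge\psi)_{ii'}=\phi_i\psi_{i'}-\psi_i\phi_{i'}$.

Fix a chart and a member $h$ of $\mathcal H$. For each $(g,u)$, let $j$ and $(\omega,l)$ be the type and label of the bundle containing $h$. For each of the $r_j$ cells, form the atom $\phi\wedge\psi$, where

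* $\phi_i=\omega(w_i)H_j(l,v_i)$ if $i$ is in group $g$, $u_i=u$ and $v_i$ lies in the cell;
* $\psi_i=\alpha_{j,\,h_{g'}(u_i)}$ if $i$ is in a group $g'\ne g$;

and both functions vanish elsewhere. These atoms make up the block of $h$. Their number is $T=L|U|J^{-1}\sum_jr_j\ge L$.

An atom of type $j$ has squared length
$$|\phi|^2|\psi|^2=\frac{\nu_j\mu_j^2(L-1)|X|^2}{|U||V|}.$$
These squared lengths are nearly equal, and their sum over a block is
$$\approx L(L-1)|X|^2J^{-1}\sum_j\mu_j^2\approx\rho^2.$$
So every atom has squared length $\approx\rho^2/T$.

Within one chart, every $\phi$ is orthogonal to every $\psi$, because $\omega$ is nontrivial and $\psi$ does not involve $w_i$. Hence
$$\langle\phi\wedge\psi,\phi'\wedge\psi'\rangle=\langle\phi,\phi'\rangle\langle\psi,\psi'\rangle.$$
The function $\phi$ is determined by $(g,u)$, the bundle and the cell. Distinct choices give orthogonal functions, since they have disjoint supports, different characters $\omega$, or different rows of the same Hadamard matrix.

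The atoms of a chart thus split into mutually orthogonal families of size $n$, each with Gram matrix proportional to that of a bundle. By Lemma A.1(b) and (c), they have small defect after multiplication by $T^{1/2}/\rho$.

*Step 4: packing the charts.* Let $\Omega$ be the set of unordered pairs $\{\chi,\chi'\}$ of nontrivial characters of $X$, placed on two different groups. The corresponding arrays $\chi\wedge\chi'$ are mutually orthogonal, and
$$|\Omega|=\binom L2(2^s-1)^2\approx q.$$

In a chart, each $\phi$ is a combination of characters of $U\times V\times W$ that are nontrivial on $W$. Each $\psi$ is a combination of nontrivial characters of $U$ on the other groups, because bases are balanced and the rows of $(\alpha_{jk})$ sum to zero. So the atoms of the chart lie in the span of a set $E\subset\Omega$ of size
$$k=L(L-1)|U||V|(|W|-1)(|U|-1).$$
By (A.5), the number of these atoms is
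$$|\mathcal H|T\approx L|U||V|n|W|\approx k.$$

For a uniformly random chart, symmetry shows that every member of $\Omega$ lies in $E$ with the same probability $k/|\Omega|$, which has order $2^{-2s}$. Two distinct members involve at least three characters, with at most two on any one group. Two distinct nonzero binary vectors are linearly independent. A union bound over the possible preimages therefore shows that both members lie in $E$ with probability $O(2^{-3s})$.

By Lemma A.4, for large $m$ there are charts whose sets $E$ are disjoint and cover all but a proportion $\delta$ of $\Omega$. Take all the blocks from these charts. There are $\approx q$ atoms in total, and atoms from different charts are orthogonal. This gives (S1) with a small error.

*Step 5: realizing the signed sums.* Fix a block, with base $h$, and a sign for each of its atoms. For a component $i$ in group $g$, put $j_i=h_g(u_i)$.

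At most one atom of the block has $\phi_i\ne0$. If there is one, let $\epsilon_i$ be its sign multiplied by $\phi_i$. If there is none, call $i$ exceptional and put $\epsilon_i=\omega(w_i)$, using the character of the bundle at $(g,u_i)$. At most a proportion $\delta$ of the components with any given $(g,u)$ are exceptional.

Every $\omega$ takes both signs equally often, and $h$ is balanced. So each of the $2J$ values of $(\epsilon_i,j_i)$ occurs exactly $L2^s/(2J)\le\lfloor m/(2J)\rfloor$ times. Hence there is a treatment $a$ in which the position of each such $i$, divided by $m$, lies in
$$\{(1+\epsilon_it)/2:\ (j_i-1)/J\le t\le j_i/J\}.$$
The components outside the groups fill the remaining positions. Give them the values $(\epsilon_i,j_i)$ of the intervals in which they fall.

By (A.4) and Step 1, for large $m$, the distance from $\Pi z(a)$ to the array

$$\epsilon_i\alpha_{j_ij_{i'}}-\epsilon_{i'}\alpha_{j_{i'}j_i} \tag{A.6}$$

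is a small multiple of $m$. The signed sum $y$ of the atoms equals (A.6), apart from two omissions.

First, $y$ vanishes on pairs within a group and on pairs involving a component outside the groups. These form a proportion $O(1/L)$ of all pairs. As $L_0$ is large in terms of $(\alpha_{jk})$, they contribute a small multiple of $m^2$ to the squared distance.

Second, the term $\epsilon_i\alpha_{j_ij_{i'}}$ is absent when $i$ is exceptional. These terms contribute $O(\delta m^2J^{-1}\sum_j\mu_j^2)=O(\delta m^2)$.

Therefore $|\Pi\{z(a)-y\}|\le|\Pi z(a)-y|$ is a small multiple of $\rho$, uniformly over blocks and signs. This proves (S2), and with it Theorem 3. □
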